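# Second Virial Coefficient For Quantum Gases: Uniqueness And Location Of Its Maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the temperature $T_i$ at which the exact quantum second virial coefficient $B(T)$, exchange included, is a maximum. For a general class of soft-core potentials and sufficiently heavy bosons, we give a criterion for $T_i$ to exist and prove that it is then the only stationary point. For Lennard-Jones bosons we prove that the maximum is unique for every de Boer parameter up to $2.7$, a range that contains Helium-4. We also locate it with an explicit error bound. With the usual Helium parameters, $T_i=197\pm26$ K, against the classical $257$ K and the observed value of about $200$ K.

## 1. Introduction

The measurements of Holborn and Otto [1] showed a century ago that the second virial coefficient of Helium passes through a maximum. At that temperature, $T_i$, free expansion of the dilute gas changes from cooling to heating. Boschi-Filho and Buthers [2] argued that other simple gases have such a temperature too. Assuming it to be unique, they estimated it for eight gases, both from fits to data and from the classical Lennard-Jones theory [3]. The latter gives $kT_i/\epsilon_0=T_0=25.1526$. Closed forms of the classical coefficient [4], and the inversion curve that ends at $T_0$ [5], have since been studied in detail.

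The gases whose maxima are most accessible, Helium and Hydrogen, are not classical. Their coefficients can be computed numerically for a given potential [6], and *ab initio* potentials now make such computations very accurate for several gases [7]. The main analytical tool is the Wigner–Kirkwood expansion [3]. The closest recent work, by Parejo and Santos [8], uses its first term to find the quantum shift of the Boyle temperature. Rigorous results include Symanzik's lower bound [9] and Lieb's hard-sphere exchange bounds [10]. The upper bound of Feynman and Hibbs [11] is infinite for the Lennard-Jones potential. We know of no earlier proof that the quantum maximum is unique, and of no error bound for its position. Here we supply both.

Section 2 treats general potentials. Section 3 contains the main result, Theorem 2, which covers the Lennard-Jones models of all eight gases of [2]. Section 4 compares the results and states their limits.

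## 2. The Inversion Temperature $T_i$ Of A Quantum Gas

At low density the Joule coefficient $(\partial T/\partial V)_U$ has the sign of $-dB/dT$, so we look for stationary points of $B$. We measure lengths in units of $\sigma$, energies in units of $\epsilon_0$, and $B$ in units of $2\pi\sigma^3/3$ per molecule, with $k=1$. Put

$$\beta=\frac1T,\qquad \eta=\frac{\hbar^2}{m\epsilon_0\sigma^2},\qquad t=\eta\beta,\qquad H=-\eta\Delta+u,\qquad dv=\frac{3}{4\pi}d^3x .$$

The de Boer parameter is $2\pi\sqrt\eta$. The exact coefficient is

$$B=(4\pi t)^{3/2}\int\left[e^{t\Delta}(x,x)-e^{-\beta H}(x,x)-\zeta e^{-\beta H}(x,-x)\right]dv. \tag{2.1}$$

Here $\zeta=\pm1/(2s+1)$ for bosons or fermions of spin $s$, and $\zeta=0$ for Boltzmann statistics.

By the Feynman–Kac formula, the direct part ($\zeta=0$) is $B_d=\int E[1-e^{-\beta\bar u}]dv$. The bar denotes the time average along a Brownian loop based at $x$, with generator $\Delta$ and duration $t$. For $\zeta\ge0$ we have $B\le B_d$.

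Classical uniqueness is elementary, because

$$B_{cl}=\int(1-e^{-\beta u})\,dv,\qquad \partial_\beta^2B_{cl}=-\int u^2e^{-\beta u}dv<0. \tag{2.2}$$

This argument does not apply to (2.1), since the size of the loop depends on $\beta$.

We shall use two bounds of standard type. Let $n\ge0$ be radial and tend to 1 at infinity, with $\sqrt n$ Lipschitz and $un$ bounded. Then

$$B_{cl}\le B_d\le\int\left[n\ln n-n+1+\beta un+t|\nabla\sqrt n|^2\right]dv. \tag{2.3}$$

The first is Jensen's inequality for the time average [9].

For the second, take $\rho=\sqrt n\,e^{t\Delta}\sqrt n$ on a large torus. The Araki–Lieb–Thirring inequality [12] gives ${\rm Tr}\,\rho^q\le{\rm Tr}\,n^qe^{qt\Delta}$ for $q\ge1$, with equality at $q=1$. Differentiating there,

$${\rm Tr}\,\rho\ln\rho\le{\rm Tr}\,(n\ln n+nt\Delta)e^{t\Delta}.$$

In the plane-wave basis, ${\rm Tr}(-\Delta\rho)={\rm Tr}(|\nabla\sqrt n|^2-n\Delta)e^{t\Delta}$. Insert both relations in the Gibbs inequality ${\rm Tr}\,e^{-\beta H}\ge{\rm Tr}(\rho-\rho\ln\rho-\beta H\rho)$. The terms containing $n\Delta$ cancel. Subtracting from the free trace and letting the torus grow gives (2.3).

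**Theorem 1.** *Let $u\in C^1(0,\infty)$ be negative somewhere. Suppose that $|u|+r|u'|=O(r^{-p})$ at infinity, with $p>3$, and that $r^{\alpha+1}u'\to-\alpha a$ as $r\to0$, with $a,\alpha>0$ and $\alpha\ne3$. Let $0\le\zeta\le1$. For all sufficiently small $\eta$:*

- *if $0<\int u\,dv\le\infty$, then $B$ has exactly one stationary point in $0<T<\infty$, a nondegenerate maximum;*
- *if $\int u\,dv<0$, it has none.*

*Proof.* Let $w=-u-ru'/2$ and let $P$ be the parity operator. Rescaling $x\to\sqrt\beta x$ in (2.1) and differentiating gives

$$\beta\,\partial_\beta B=\tfrac32B-\beta^{5/2}K,\qquad K=\tfrac3{4\pi}(4\pi\eta)^{3/2}\,{\rm Tr}\left[w(1+\zeta P)e^{-\beta H}\right]. \tag{2.4}$$

*Intermediate temperatures.* We have $|w|\le C(u+C)$. For bounded $\beta$, the path integrands $|1-e^{-\beta\bar u}|$ and $\beta\overline{|w|}e^{-\beta\bar u}$ are therefore bounded, and the exchange terms are $O(t^{3/2})$. For large $|x|$ these integrands are $O(|x|^{-p})$, unless the loop strays by $|x|/2$, an event of Gaussian-small probability. By dominated convergence, $B$ and $K$ tend to their classical values as $\eta\to0$.

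The same bounds show that $K$ is analytic in ${\rm Re}\,\beta>0$ and locally bounded there, uniformly in $\eta\le1$. Vitali's theorem and (2.4) give $B\to B_{cl}$ in $C^2$ on compact intervals. By (2.2), $\partial_\beta^2B<0$ on any given compact interval once $\eta$ is small.

*High temperatures.* If $\alpha>3$, rescale lengths by $\beta^{1/\alpha}$. Then $\beta u$ tends to $ar^{-\alpha}$, with tails uniformly $O(r^{-\min(\alpha,p)})$, and the duration becomes $\eta\beta^{1-2/\alpha}\to0$. The preceding argument gives

$$\beta^{1-3/\alpha}\partial_\beta B\to\int ar^{-\alpha}e^{-ar^{-\alpha}}dv>0 .$$

If $\alpha<3$, then $u$ and $w$ are integrable. Dominated convergence gives $B/\beta\to\int u\,dv$ and $\beta^{3/2}K\to\int w\,dv=\frac12\int u\,dv$. Thus $\partial_\beta B\to\int u\,dv$. Both limits, taken as $\beta\to0$, are uniform in $\eta\le1$.

*Low temperatures.* By the virial theorem, $\langle w\rangle$ in a bound state equals its binding energy, so bound states contribute nonnegatively to $K$. Let $w_-$ be the negative part of $w$, which is integrable. For $\beta\ge1$ the rest of the trace is at least $-2\,{\rm Tr}(w_-e^{-H})$. Since $(4\pi\eta)^{3/2}e^{-H}(x,x)\le e^{-\inf u}$, we get $K\ge-C$, uniformly in $\eta$.

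Choose a smooth bump $0\le\phi\le1$ supported where $u\le-2\gamma<0$. Choose a smooth $f$ that vanishes on a ball containing this support and equals 1 far away. For small $\eta$ we have $\eta\int|\nabla\phi|^2\le\gamma\int\phi^2$. Then (2.3), with $\sqrt n=f+e^{\gamma\beta/2}\phi$, gives

$$B\le C(1+\beta)-e^{\gamma\beta}\int\phi^2dv .$$

By (2.4), $\partial_\beta B<0$ beyond a value of $\beta$ that is independent of $\eta$. The three ranges together prove the theorem. ∎

## 3. Estimates On The Inversion Temperature $T_i$

From now on $u=4(r^{-12}-r^{-6})$.

**Theorem 2.** *Let $0<\eta\le0.185$ and $|\zeta|\le1$.*

*(a) $\partial_\beta^2B<0$ for all $T\ge9$.*

*(b) $B$ has exactly one stationary point $T_i$ in $T\ge9$, and*

$$\left|\frac{T_i}{T_0}-1+\kappa\eta\right|<3\eta^2, \tag{3.1}$$

*where $\kappa\simeq1.284$ is defined in (3.19).*

*(c) If $\zeta\ge0$, then $B(T)<B(T_i)$ for every other $T>0$.*

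We first derive an exact formula in which the quantum corrections to both terms of the potential are monotone on each path. We then prove (a), (b) and (c) in turn.

### An exact representation

We use Lamperti's time change [13], with the change of base point familiar from the Brownian loop measure [14]. With $r=e^z$,

$$\Delta=r^{-2}(\partial_z^2+\partial_z+\Delta_{S^2}).$$

In the clock $d\theta=dt/r^2$, the variable $z$ is a Brownian motion with drift, and the direction is an independent spherical Brownian motion. The return density of $z$ is $(4\pi\theta)^{-1/2}e^{-\theta/4}$. Its loops are $z_0+\sqrt{2\theta}\,b(s)$, where $b$ is a standard Brownian bridge on $[0,1]$. The spherical heat kernel at equal or opposite points enters through

$$\omega_\pm(\theta)=\theta\sum_{l\ge0}(\pm1)^l(2l+1)e^{-(l+1/2)^2\theta}.$$

Let $g\ge0$ be a functional of the radial loop that does not depend on its base point, and put $W_t^\pm(g)=\int e^{t\Delta}(x,\pm x)E_{x\to\pm x}[g]\,d^3x$. The time change gives

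$$\int_0^\infty W_t^\pm(g)\,dt=\int_0^\infty\frac{\omega_\pm\,d\theta}{\theta\sqrt{4\pi\theta}}\int dz_0\,E[e^{2z_0}g].$$

The measure on loops $z(s)$ is invariant under rotation of $s$. Hence $e^{2z_0}$ may be replaced by its average $\int_0^1e^{2z}ds=t/\theta$. At fixed $\theta$ and $b$ we have $dz_0=dt/2t$. Writing $\theta=t/R^2$, we obtain

$$\frac3{4\pi}(4\pi t)^{3/2}W_t^\pm(g)=\int_0^\infty\omega_\pm(\theta)\,E[g]\,3R^2dR. \tag{3.2}$$

This holds for almost every $t$, and so for every $t$ by Brownian scaling.

On the right, the radius is $R\sqrt q$ and the time element is $tq\,ds$, where $q=e^{2\sqrt{2\theta}b}/\int_0^1e^{2\sqrt{2\theta}b}ds$. The action $\beta\bar u$ is therefore

$$S=4\beta(R^{-12}M-R^{-6}N),\qquad M=\int_0^1q^{-5}ds,\qquad N=\int_0^1q^{-2}ds .$$

The Mellin transform $\int_0^\infty\omega_+\theta^{s-2}d\theta$ equals $2\Gamma(s)\zeta_H(2s-1,\frac12)$, with $\zeta_H$ the Hurwitz function. Its continuation vanishes at $s=-\frac12$, which says that

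$$\int_0^\infty(\omega_+-1-\theta/12)\,R^2dR=0. \tag{3.3}$$

Now put $\omega=\omega_++\zeta\omega_-\ge0$ and

$$y=4\beta R^{-12},\quad c=2\sqrt\beta,\quad A=c\sqrt y,\quad \delta=\tfrac14\eta c^{5/3},\quad d\mu=\tfrac14y^{-5/4}dy .$$

Equations (2.1), (3.2) and (3.3) give

$$B=\sqrt c\,\Psi,\qquad \Psi=\int_0^\infty\left[1+\frac\theta{12}-\omega\,Ee^{-S}\right]d\mu,\qquad S=yM-AN,\qquad\theta=\delta y^{1/6}. \tag{3.4}$$

A dot will denote $\theta\partial_\theta$. A prime will denote $\beta\partial_\beta$ at fixed $y$, that is, $\frac56\theta\partial_\theta+\frac12c\partial_c$. We also write

$$S_0=y-A,\qquad X=M-1,\qquad \xi=S-S_0=yX-A(N-1).$$

### Bounds on its ingredients

*Inequalities on each path.* The function $\Theta(z)=\ln\int_0^1e^{zb}ds$ is convex. With $a=\sqrt{2\theta}$,

$$\ln M=\Theta(-10a)+5\Theta(2a),\qquad\ln N=\Theta(-4a)+2\Theta(2a).$$

Thus $M$ and $N$ are convex in $a$, and $\partial_a\ln M\ge\frac52\partial_a\ln N\ge0$. It follows that

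$$M\ge N^{5/2}\ge1,\quad \dot M\ge\tfrac52\dot N\ge0,\quad \ddot M\ge\tfrac12\dot M,\quad \ddot N\ge\tfrac12\dot N,\quad N-1\le2\dot N. \tag{3.5}$$

Setting $N=z^2$ in the identity $z^5-1-3(z^2-1)^2=(z-1)[(z^2-z-2)^2+z^2]$ shows that $X\ge3(N-1)^2$. Completing the square gives $\xi\ge-c^2/12$, so

$$e^{-\xi}<1.04\qquad(c\le2/3). \tag{3.6}$$

*Means.* Let $F=EM$ and $G=EN$. The derivation of (3.2) also applies to the Bessel process of index $\nu$, with $\theta e^{-\nu^2\theta}$ in place of $\omega_\pm$. Its return density is $(r/2t)e^{-r^2/2t}I_\nu(r^2/2t)$. Take $g=\overline{r^{-2k}}$ and use the Mellin transform of $e^{-z}I_\nu(z)$. For $\nu>k-1$ this gives

$$\int_0^\infty\theta^{k-3/2}e^{-\nu^2\theta}\,E\!\int_0^1q^{1-k}ds\,d\theta=\frac{\Gamma(k-\frac12)}{\nu\prod_{j=1}^{k-1}(\nu^2-j^2)} .$$

Let $h_j$ be the complete homogeneous symmetric polynomials and $(\cdot)_j$ the rising factorial. Inverting the Laplace transform,

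$$F=\sum_j\frac{h_j(1,4,9,16,25)}{(11/2)_j}\theta^j=1+10\theta+56\theta^2+\tfrac{688}3\theta^3+\cdots,$$

$$G=\sum_j\frac{h_j(1,4)}{(5/2)_j}\theta^j=1+2\theta+\tfrac{12}5\theta^2+\cdots .$$

Each sequence $h_j$ is a convolution of geometric sequences, hence log-concave. The ratio of coefficient $j+1$ to coefficient $j$ is therefore at most $30.72/(j+5.5)$ for $F$, and $4.2/(j+2.5)$ for $G$, when $j\ge2$. For $\theta\le1/20$ we get

$$\begin{gathered}F\le1+10\theta+56\theta^2+290\theta^3,\qquad \dot F\le10\theta+112\theta^2+950\theta^3,\\ \ddot F-\tfrac12\dot F\le5\theta+168\theta^2+2700\theta^3,\\ G\le1+2\theta+2.6\theta^2,\qquad\dot G\le2\theta+5.2\theta^2.\end{gathered} \tag{3.7}$$

*Second moments.* Write $M=\int_{[0,1]^6}e^{aZ_s}ds$, where $Z_s=2\sum_{j=1}^5[b(s_j)-b(s_0)]$. The covariance of $Z$ satisfies $|C_{s\tilde s}|\le25$, and

$${\rm Var}\,M=\iint e^{\theta(C_{ss}+C_{\tilde s\tilde s})}\left(e^{2\theta C_{s\tilde s}}-1-2\theta C_{s\tilde s}\right)ds\,d\tilde s .$$

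The subtracted linear term integrates to zero, because a common rotation of the $\tilde s_j$ preserves $C_{\tilde s\tilde s}$ and averages $Z_{\tilde s}$ to zero.

We have $\int Z^2=120\int(b-\int b)^2$. The centred bridge has double covariance eigenvalues $(2\pi j)^{-2}$, so the last integral has variance $1/360$. Hence $\iint C^2=\frac12{\rm Var}\int Z^2=20$. The Taylor coefficients of $EX^2$ are thus dominated by those of

$$(F-1)^2+\tfrac4{125}e^{50\theta}(e^{50\theta}-1-50\theta)=140\theta^2+\cdots .$$

Also $E[X\dot M]=\frac12\theta\partial_\theta EX^2$. At $\theta=0.023$ the majorant is below $0.1712$, and half its dotted derivative is below $0.2632$. Therefore

$$EX^2\le140\theta^2+8000\theta^3,\qquad E[X\dot M]\le140\theta^2+15600\theta^3\qquad(\theta\le0.023). \tag{3.8}$$

*The weight.* The sum $\omega_+$ is the midpoint rule, with step $\sqrt\theta$, for $\phi(x)=2xe^{-x^2}$. The Euler–Maclaurin formula gives $1+\theta/12$, with error at most $(\theta^2/384)\int_0^\infty|\phi^{(4)}|dx$.

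A dot replaces $\phi$ by $\frac12d(x\phi)/dx$. For zero, one and two dots, the fourth derivative is $\pm e^{-x^2}$ times the Hermite combination

$$H_5,\qquad\tfrac14H_7+\tfrac12H_5,\qquad\tfrac1{16}H_9+\tfrac12H_7+\tfrac14H_5 .$$

By Cauchy–Schwarz and orthogonality, the three errors are at most $0.144\theta^2$, $0.47\theta^2$ and $2.18\theta^2$.

Jacobi's transformation gives $\omega_-=2\sqrt\pi\sum_l(-1)^l\sqrt{x_l}\,e^{-x_l}$, where $x_l=(2l+1)^2\pi^2/4\theta$. Termwise, $\omega_-$ and its first two dotted derivatives are bounded by $6\theta^2$ everywhere, and by $10^{-12}\theta^2$ for $\theta\le1/20$. With $\chi=\omega-1-\theta/12$, we conclude that for $\theta\le1/20$

$$|\chi|\le0.15\theta^2,\quad|\dot\chi|\le0.5\theta^2,\quad|\ddot\chi|\le2.2\theta^2,\quad 0\le\omega-1\le\frac\theta{10},\quad0\le\omega'\le\frac\theta{10}. \tag{3.9}$$

*The classical integrals.* The remaining integrals are of the form

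$$Q_m=\int_0^\infty y^{m/12-1}e^{-S_0}dy=\sum_j\frac{c^j}{j!}\Gamma\!\left(\frac m{12}+\frac j2\right),\qquad Q_{m+12}=\frac m{12}Q_m+\frac c2Q_{m+6}. \tag{3.10}$$

They increase with $c$, and $\partial_cQ_m=Q_{m+6}$. Table 1 and the recursion give every value needed.

*Large $y$.* For $T\ge9$ we have $c\le2/3$ and $\delta\le0.0236$. If $y\le64$, then $\theta\le2\delta<1/20$. In proving (a) and (b) we apply bounds valid for $y\le64$ to all $y$. By (3.6) and the global bounds above, the error this makes in an integrand is at most $10^6\theta^2y^3e^{100\theta-S_0}$. Its $\mu$-integral over $y>64$ is below $10^{-12}\delta^2$, which the rounded constants absorb. The same bounds justify differentiation under the integral.

They also show that exchange contributes less than $10^{-12}$ to $\Psi$. By (2.3),

$$\Psi\ge\int(1-e^{-S_0})\,d\mu-10^{-12}=Q_9-\tfrac c2Q_3-10^{-12}. \tag{3.11}$$

### Concavity

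Put $Lf=f''-\frac12f'$. Differentiating (3.4) twice,

$$\frac{\beta^2\partial_\beta^2B}{\sqrt c}=-\frac3{16}\Psi+\int E\left\{\frac{5\theta}{216}(1-e^{-S})+e^{-S}\left[\omega LS+2\omega'S'-L\chi-\omega S'^2\right]\right\}d\mu. \tag{3.12}$$

The right side of (3.11) decreases with $c$ and exceeds $0.539$ at $c=2/3$. The first term of (3.12) is thus below $-0.101$.

We discard $-\omega S'^2$. By (3.5) and (3.9),

$$LS=y\left(\tfrac{25}{36}\ddot M-\tfrac5{12}\dot M\right)-A\left(\tfrac{25}{36}\ddot N+\tfrac5{12}\dot N\right)\le\tfrac{25}{36}y\left(\ddot M-\tfrac12\dot M\right),$$

$$2\omega'S'\le\tfrac16\theta y\dot M,\qquad|L\chi|\le1.74\theta^2 .$$

These majorants are nonnegative, so we may apply (3.6) and then (3.7). Moreover, $E(1-e^{-S})\le\min(1,yF)$, and $F<1.3$ for $y\le1$. Hence $\int\theta E(1-e^{-S})d\mu\le3.36\delta$. The integral in (3.12) is at most

$$\tfrac5{216}(3.36\delta)+0.26\left[(1.74Q_1+3Q_{13})\delta^2+0.7\left(5Q_{11}\delta+168Q_{13}\delta^2+2700Q_{15}\delta^3\right)\right].$$

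This increases with $c$ and $\delta$, and is below $0.092$ at $c=2/3$, $\delta=0.0236$. Part (a) follows.

### Position of the maximum

Let $\Phi=c^{-1/2}\beta\,\partial_\beta B$ and $\psi=(\frac14+\frac12A)\omega+\omega'$. Differentiating (3.4) once gives $\Phi=U_1+U_2-U_3$, where

$$\begin{aligned}U_1&=\int\left[\tfrac14+\tfrac{13}{144}\theta-\psi e^{-S_0}\right]d\mu,\qquad U_2=\int e^{-S_0}E[\psi\xi+\omega\xi']\,d\mu,\\ U_3&=\int e^{-S_0}E\left[\psi(e^{-\xi}-1+\xi)+\omega\xi'(1-e^{-\xi})\right]d\mu .\end{aligned} \tag{3.13}$$

By (3.10), the terms of order 0 and 1 in $U_1+U_2$ are $\Phi_0+\Phi_1\delta$, with

$$\Phi_0=\tfrac14(Q_9-cQ_3),\qquad\Phi_1=\left(\tfrac{143}{48}+\tfrac38c^2\right)Q_{11}-\tfrac5{12}cQ_5. \tag{3.14}$$

We bound the remainders for $c\le1/2$, where $\delta\le0.0146$. For the lower bound on $\Phi$ we need only $c\le0.43$, where $\delta\le0.0114$.

*Remainder of $U_1$.* This comes from $(\frac14+\frac12A)\chi+\chi'$. Its modulus is at most

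$$\tfrac14(0.455Q_1+0.075cQ_7)\delta^2<1.5\delta^2 .$$

*Remainder of $U_2$.* The expectation equals

$$y\left[\psi(F-1)+\tfrac56\omega\dot F\right]-A\left[(\psi+\tfrac12\omega)(G-1)+\tfrac56\omega\dot G\right].$$

Remove its linear term in $\theta$. For $\theta\le0.03$, (3.7), (3.9) and the positivity of the Taylor coefficients place what remains between $(106y-7A)\theta^2$ and $(137+34A)y\theta^2$. The remainder is therefore at most

$$\tfrac14(137Q_{13}+34cQ_{19})\delta^2<61\delta^2 .$$

For $c\le0.43$ it is at least $\frac14[106\,\Gamma(\frac{13}{12})-7cQ_7]\delta^2>23\delta^2$.

*The term $U_3$.* By (3.5),

$$(y-\tfrac25A)X\le\xi\le yX,\qquad(\tfrac56y-\tfrac{11}{15}A)\dot M\le\xi'\le\tfrac56y\dot M. \tag{3.15}$$

The bracket in $U_3$ is thus nonnegative for $y\ge c^2$. For $y<c^2$ it is at least $-\frac{11}{15}\omega AyX\dot M$. In that range $\theta\le0.0116$, $E[X\dot M]\le321\theta^2$ and $e^{-S_0}\le e^{1/16}$. Integration over $y<1/4$ gives $U_3\ge-2.3\delta^2$.

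Now let $c\le0.43$. Paths with $\xi<0$ occur only for $y<0.03$. On them the bracket is at most $A^2(0.03X^2+0.31X\dot M)$, and they contribute less than $0.2\delta^2$. On the other paths it is at most $\frac12\psi y^2X^2+\frac56\omega y^2X\dot M$. By (3.8),

$$\begin{aligned}\frac{U_3}{\delta^2}\le0.2+\tfrac14\big[&0.127(140Q_{25}+8000\delta Q_{27})+0.251c\,(140Q_{31}+8000\delta Q_{33})\\&+0.836(140Q_{25}+15600\delta Q_{27})\big]<170 .\end{aligned}$$

Here $Q_{25},Q_{27},Q_{31},Q_{33}$ are at most $1.905,\ 2.134,\ 2.791,\ 3.253$.

Adding the three remainders,

$$\Phi\le\Phi_0+\Phi_1\delta+65\delta^2\qquad(c\le1/2), \tag{3.16}$$

$$\Phi\ge\Phi_0+\Phi_1\delta-150\delta^2\qquad(c\le0.43). \tag{3.17}$$

*Passage to temperatures.* The function $\Phi_0$ vanishes at $c_0=2/\sqrt{T_0}\simeq0.398785$. From (3.10),

$$-\partial_c\Phi_0=\tfrac3{16}Q_3+\tfrac c8Q_9,\qquad-\partial_c^2\Phi_0=\tfrac5{16}Q_9+\tfrac c8Q_{15}. \tag{3.18}$$

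At $c_0$ we find $d_0:=-\partial_c\Phi_0\simeq0.8705$ and $\Phi_1\simeq4.126$. Define

$$\kappa=\frac{c_0^{2/3}\,\Phi_1(c_0)}{2d_0}\simeq1.284. \tag{3.19}$$

On $[c_0,\frac12]$ we have $0<-\partial_c^2\Phi_0<0.67$. By the recursion, $\partial_c\Phi_1$ is a power series with positive coefficients, and its endpoint values place it in $[3.34,3.96]$. Consequently

$$1\le\frac{-\Phi_0}{d_0(c-c_0)}\le1+0.39(c-c_0),\qquad1+0.8(c-c_0)\le\frac{\Phi_1}{\Phi_1(c_0)}\le1+0.96(c-c_0).$$

Put $\lambda=c/c_0$, $x=1-T/T_0=1-\lambda^{-2}$ and $D=-\Phi_0/(\Phi_1\delta)$. Then $\kappa\eta D/x$ equals $2\lambda^{1/3}/(1+\lambda)$ times the quotient of the two ratios just bounded. In this range $\frac12(1+\lambda)[1+0.383(\lambda-1)]\le\lambda$, so

$$x(1-x)^{1/3}\le\kappa\eta D\le x. \tag{3.20}$$

At $x=\kappa\eta-3\eta^2\le0.135$ we have $c<0.43$ and $\delta\le0.0613\eta$. By (3.17) and (3.20),

$$\frac\Phi{\Phi_1\delta}\ge\left(\frac3\kappa-\frac{150\cdot0.0613}{4.12}\right)\eta>0 .$$

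At $x=\kappa\eta+3\eta^2\le0.341$ we have $c<1/2$, $\delta\le0.0788\eta$ and $(1-x)^{1/3}\ge1-0.4x$. Thus $D\ge(1+2.33\eta)(1-0.74\eta)\ge1+1.27\eta$. By (3.16),

$$\frac\Phi{\Phi_1\delta}\le\left(-1.27+\frac{65\cdot0.0788}{4.12}\right)\eta<0 .$$

So $\partial_\beta B$ vanishes between these two temperatures. By (a) it has no other zero in $T\ge9$. This proves (b).

### Lower temperatures

By (3.11) and Table 1, $B(T_i)\ge B(T_0)>0.528$. Since $B\le B_d$ for $\zeta\ge0$, it suffices to show that $B_d<0.523$ for $\beta\ge1/9$.

*The range $\beta\ge0.27$.* Take $n=\exp[-(\ell/r)^9]$ in (2.3), with $\ell^3=0.8$. Then

$$B_d\le\ell^3\Gamma(\tfrac53)+\beta\left[\tfrac43\ell^{-9}-\tfrac43\ell^{-3}\Gamma(\tfrac13)+\tfrac{27}4\eta\ell\,\Gamma(\tfrac{17}9)\right]\le0.7222-0.749\beta<0.523 .$$

*The range $1/9\le\beta\le0.27$.* Here we redefine $y=(\ell/R)^{12}$ with $\ell=0.97$, and take $S_0$ and $Q_m$ at the fixed value $c=2/3$. Then $\theta=\tau y^{1/6}$, where $\tau=t/\ell^2\le0.197\beta$. Inserting $e^{-S}\ge e^{-S_0}(1+S_0-S)$ in the representation (3.2) of $B_d$ gives

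$$B_d\le\ell^3\!\int\omega_+\left[1-e^{-S_0}(1+S_0)\right]d\mu+4\beta\!\int\omega_+e^{-S_0}\left(\ell^{-9}yF-\ell^{-3}\sqrt y\,G\right)d\mu .$$

We use (3.3), the global bound $|\omega_+-1-\theta/12|\le0.15\theta^2$, and its consequence $\omega_+G\ge1+\frac{25}{12}\theta-0.3\theta^3$.

To sum the series coming from $F$, note that $Q_m$ is log-convex in $m$. With (3.10), this gives $Q_{m+12}/Q_m\le(m+2)/10$, and hence $Q_{m+2}/Q_m\le[(m+2)/10]^{1/6}$. From the cubic term of $F$ onward, successive integrated terms then have ratio below $1/4$. The result is

$$\begin{aligned}B_d\le{}&\ell^3(0.7965+0.231\tau+0.55\tau^2)+\beta\ell^{-9}(2.1066+19.6\tau+107\tau^2+600\tau^3)\\&-\beta\ell^{-3}(4.7008+6.43\tau-0.64\tau^3).\end{aligned}$$

This increases with $\tau$, so

$$B_d\le0.727-2.33\beta+3.72\beta^2+5.5\beta^3+6.1\beta^4 .$$

The polynomial is convex, and is below $0.523$ at both $\beta=1/9$ and $\beta=0.27$. This proves (c) and completes the proof of Theorem 2. ∎

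## 4. Discussion and Conclusions

Theorem 1 establishes, for heavy quantum particles, the uniqueness assumed in [2]. It also shows that a soft core and a well do not by themselves produce a maximum. For an integrable core, such as the Coulomb repulsion of two nuclei, the sign of $\int u\,dv$ decides.

Theorem 2 gives the intervals of Table 2. For Helium, the classical Lennard-Jones value of $257$ K found in [2] is excluded, while the same potential treated quantum mechanically agrees with the observed $200$ K. The term $\kappa\eta$ in (3.1) is what the first Wigner–Kirkwood correction predicts. What is new is the bound on all remaining quantum effects together, exchange included, and the proof that this point is the unique global maximum. The method follows the idea of Feynman and Hibbs [11] of fixing one coordinate of the loop. Fixing the mean of $r^{-2}$ instead of the centroid keeps the averaged potential finite.

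Two limits remain. First, for a specified $\eta$ we have not excluded secondary stationary points below $T=9$. Theorem 1 excludes them only under a non-explicit bound on $\eta$. Second, Table 2 concerns the spherical Lennard-Jones model. Its intervals do not include the error of that model for a real substance, for which the potentials of [7] are more accurate.

## Tables

| $c$ | $Q_3$ | $Q_5$ | $Q_7$ | $Q_9$ | $Q_{11}$ | $Q_{13}$ |
|---|---|---|---|---|---|---|
| $c_0$ | 4.1974 | 2.6307 | 1.9944 | 1.6739 | 1.5015 | 1.4140 |
| 0.43 | 4.2504 | 2.6783 | 2.0393 | 1.7178 | 1.5459 | 1.4600 |
| 1/2 | 4.3742 | 2.7901 | 2.1453 | 1.8221 | 1.6517 | 1.5701 |
| 2/3 | 4.7008 | 3.0888 | 2.4315 | 2.1066 | 1.9430 | 1.8760 |

**Table 1:** The series (3.10), to within $10^{-4}$; ten terms suffice. For $c\le2/3$ one also has $Q_1<12.79$.

| Gas | $\epsilon_0/k$ (K) | $\sigma$ (Å) | $\eta$ | Classical $T_i$ (K) | $T_i$ from (3.1) (K) |
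|---|---|---|---|---|---|
| Ar | 119.8 | 3.405 | 0.000874 | 3013.3 | 3009.9 ± 0.1 |
| He | 10.22 | 2.556 | 0.1815 | 257.1 | 197 ± 26 |
| Kr | 171 | 3.60 | 0.000261 | 4301.1 | 4299.6 ± 0.1 |
| H₂ | 37 | 2.928 | 0.0759 | 930.6 | 840 ± 17 |
| N₂ | 95.05 | 3.698 | 0.00133 | 2390.8 | 2386.7 ± 0.1 |
| Ne | 34.9 | 2.78 | 0.00900 | 877.8 | 867.7 ± 0.3 |
| O₂ | 118 | 3.46 | 0.00107 | 2968.0 | 2963.9 ± 0.1 |
| Xe | 221 | 4.10 | 0.000099 | 5558.7 | 5558.0 ± 0.1 |

**Table 2:** Inversion temperatures of the quantum Lennard-Jones model. We use the well depths of [2], the standard diameters [3] and the most abundant isotopes, and treat these parameters as exact.
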